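\documentclass[12pt, a4paper]{article}

\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\dimH}{\dim_{\rm H}}
\newcommand{\cH}{\mathcal{H}}

\title{A short proof that certain directed graph IFS attractors are not standard IFS attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Boore and Falconer found a class of $2$-vertex directed graph iterated function systems (IFSs) on $\mathbb{R}$ with an attractor that no standard IFS generates, even if overlaps and reflections are allowed. We prove their theorem in a few lines, and under weaker hypotheses, by using the density of an irrational rotation at one endpoint of one gap. Their formula for the Hausdorff measure, which is no longer needed for this purpose, is recovered separately by a short induction.
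\end{abstract}

\section{Introduction}\label{one}

Why should a directed graph IFS be able to produce a set that a standard IFS cannot? On the line there is a simple reason. In a standard IFS attractor, each endpoint of a gap is the least or greatest point of a small copy of the whole set. A directed graph attractor, on the other hand, may repeat itself beside a gap at a rate which is incompatible with the rates at both of its ends. We show that this observation is enough to prove the main theorem of Boore and Falconer \cite[Theorems 7.4 and 7.5]{BF}, that certain $2$-vertex IFSs have an attractor which is not the attractor of any standard IFS, whatever overlaps or reflections it may involve.

The proof in \cite{BF} has three stages. The Hausdorff measure of the attractor is found by analysing intervals of maximum density, extending work of Ayer and Strichartz \cite{AS} and Marion \cite{Marion}. Its value is used, following Feng and Wang \cite{FW}, to remove the overlaps from a hypothetical standard IFS. Separated systems are then excluded by an algebraic study of the set of all gap lengths. Our proof that the attractor is not a standard one uses none of these stages.

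The systems are defined in Section \ref{two}. Since the statements in \cite{BF} include the value of the Hausdorff measure, we obtain this in Section \ref{three}, Theorem \ref{measure}, from one induction and the concavity of $x^s$. Section \ref{four}, whose main argument can be read without Section \ref{three}, shows in Theorem \ref{main} that the attractor is not a standard one whenever two ratios of logarithms are irrational. The theorem of Boore and Falconer follows as Corollary \ref{BFthm}.

The closest later work is that of Boore \cite{Boore}. His Theorem 1.3 needs no arithmetic hypothesis, only that the two attractors differ, and is proved by inductions with a case analysis of the positions of gaps. It applies only to standard IFSs without reflections, so it neither contains nor is contained in the theorem proved here. His Theorems 1.4 and 1.5 treat more general graphs and can accommodate reflections, but make additional assumptions on gap lengths or on Hausdorff measures. Falconer, Hu and Zhang \cite{FHZ} shortened and generalised the gap length stage of \cite{BF} for standard IFSs with the convex open set condition, and appeal to \cite[Theorem 1.4]{Boore} when no separation is assumed.

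Our ingredients have a history of their own. That an embedding between Cantor sets should force relations between the logarithms of their ratios is the theme of \cite{FW} and of Feng, Huang and Rao \cite{FHR}, where irrational rotations are used to this end. The use of density on a logarithmic scale near a fixed point goes back at least to Furstenberg \cite{Furstenberg}, and copies of an attractor that do not span a gap are central to \cite{Boore}. What is added here is the choice of a point at which these ideas settle the question at once. Section \ref{three} rests on the usual mass distribution principle, see \cite{Falconer}, and as in \cite{AS, BF} intervals containing an end of the attractor are estimated separately.

\section{Notation and background results}\label{two}

A \emph{standard IFS} is a finite family of contracting similarities $T_1, \ldots, T_N$ of $\mathbb{R}$, and its \emph{attractor} is the unique non-empty compact set $F$ with $F=\bigcup_{i=1}^N T_i(F)$. The maps may reflect and no separation condition is imposed. We write $|A|$ for the diameter of a set $A$, $\cH^s(A)$ for its $s$-dimensional Hausdorff measure and $\dimH A$ for its Hausdorff dimension.

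Throughout, $a, g_u, b, c, g_v, d$ are positive numbers with
\begin{equation*}
a+g_u+b=c+g_v+d=1.
\end{equation*}
The directed graph has two vertices $u$ and $v$, a loop $e_1$ at $u$, an edge $e_2$ from $u$ to $v$, a loop $e_3$ at $v$ and an edge $e_4$ from $v$ to $u$. The \emph{$2$-vertex IFS} of \cite{BF} assigns to these edges the similarities
\begin{equation}\label{maps}
\begin{aligned}
S_{e_1}(x)&=ax, &\qquad S_{e_2}(x)&=bx+1-b,\\
S_{e_3}(x)&=cx, &\qquad S_{e_4}(x)&=dx+1-d.
\end{aligned}
\end{equation}
Its \emph{attractors} are the unique non-empty compact sets $F_u$, $F_v$ with
\begin{equation}\label{invariance}
F_u=S_{e_1}(F_u)\cup S_{e_2}(F_v), \qquad F_v=S_{e_3}(F_v)\cup S_{e_4}(F_u).
\end{equation}
They are the intersections of the decreasing sequences of compact sets given by $F_u^0=F_v^0=[0,1]$ and
\begin{equation*}
F_u^{k+1}=S_{e_1}(F_u^k)\cup S_{e_2}(F_v^k), \qquad F_v^{k+1}=S_{e_3}(F_v^k)\cup S_{e_4}(F_u^k).
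\end{equation*}
In particular both attractors have least point $0$ and greatest point $1$. The interval $(a,1-b)$ is a gap of $F_u$ of length $g_u$, and $(c,1-d)$ is a gap of $F_v$ of length $g_v$.

The function $t\mapsto (1-a^t)(1-c^t)-(bd)^t$ is strictly increasing on $[0,1]$, negative at $0$ and positive at $1$. Let $s\in(0,1)$ be its zero and put
\begin{equation}\label{h}
h=\frac{1-a^s}{b^s}=\frac{d^s}{1-c^s}.
\end{equation}
For this system the dimension formula of Mauldin and Williams \cite[Theorem 3]{MW} says that $\dimH F_u=\dimH F_v$ is the unique $t$ for which
\begin{equation*}
\mathbf{A}(t)=\begin{pmatrix} a^t & b^t\\ d^t & c^t\end{pmatrix}
\end{equation*}
has spectral radius $1$. By Equation (\ref{h}), $\mathbf{A}(s)$ fixes the positive vector $(1,h)^T$. So $s$ is the dimension, and $h$ is the ratio of the entries of the positive eigenvector, written $h_v/h_u$ in \cite{BF}. We need the dimension formula only for this matching of notation.

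Positive numbers $x_1,\ldots,x_n$ are \emph{multiplicatively rationally independent} if the only integers with $x_1^{m_1}\cdots x_n^{m_n}=1$ are $m_1=\cdots=m_n=0$. The one fact we take from number theory is the simplest case of Kronecker's theorem, see \cite[Theorems 438 and 439]{HW}.

\begin{thm}\label{Kronecker}
If $\theta$ is irrational and $\gamma\in\mathbb{R}$, then the fractional parts of the numbers $\gamma+n\theta$, $n=0,1,2,\ldots$, are dense in $[0,1]$.
\end{thm}

\section{The exact Hausdorff measure of the two attractors}\label{three}

In this section we assume that
\begin{equation}\label{condition}
b\leq 1-a^s\leq b^s.
\end{equation}
We check at the end of the section that this is exactly the hypothesis made in \cite{BF}. It gives $h\leq 1$, so $d\leq d^s\leq 1-c^s$ by Equation (\ref{h}), and therefore
\begin{equation}\label{ingap}
a\leq a^s\leq 1-b, \qquad c\leq c^s\leq 1-d.
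\end{equation}
These inequalities allow us to use the following lemma with $(\alpha,p,\beta)$ equal to either $(a,a^s,b)$ or $(c,c^s,d)$.

\begin{lem}\label{concave}
Let $\alpha,g,\beta>0$ have sum $1$ and let $\alpha\leq p\leq 1-\beta$. Then
\begin{equation*}
px^s+(1-p)y^s\leq(\alpha x+g+\beta y)^s \quad \textrm{for all } x,y\in[0,1].
\end{equation*}
\end{lem}

\begin{proof}
By concavity the left-hand side is at most $(px+(1-p)y)^s$. Also $px\leq \alpha x+(p-\alpha)$ and $(1-p)y\leq \beta y+(1-p-\beta)$, and the sum of these two bounds is $\alpha x+g+\beta y$.
\end{proof}

Let $\mu_0$ be Lebesgue measure restricted to $[0,1]$, let $\nu_0=h\mu_0$, and for Borel sets $A\subset\mathbb{R}$ put
\begin{equation}\label{recursion}
\begin{split}
\mu_{k+1}(A)&=a^s\mu_k(S_{e_1}^{-1}(A))+b^s\nu_k(S_{e_2}^{-1}(A)),\\
\nu_{k+1}(A)&=c^s\nu_k(S_{e_3}^{-1}(A))+d^s\mu_k(S_{e_4}^{-1}(A)).
\end{split}
\end{equation}
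By induction and Equation (\ref{h}), $\mu_k$ has mass $1$ and is carried by $F_u^k$, while $\nu_k$ has mass $h$ and is carried by $F_v^k$.

\begin{lem}\label{density}
For every $k\geq 0$ and every closed interval $J\subset[0,1]$,
\begin{equation*}
\textup{(a)}\ \ \mu_k(J)\leq|J|^s, \qquad \textup{(b)}\ \ \nu_k(J)\leq|J|^s, \qquad \textup{(c)}\ \ \nu_k(J)\leq h|J|^s \ \textrm{ if } 0\in J.
\end{equation*}
\end{lem}

\begin{proof}
All three statements hold for $k=0$, since $|J|\leq|J|^s$ and $h\leq 1$. We assume them for $k$ and prove them for $k+1$.

(a) If $J$ does not meet both $[0,a]$ and $[1-b,1]$, then at most one term of $\mu_{k+1}(J)$ in (\ref{recursion}) is non-zero. By (a) or (b) it is at most $r^s(|J|/r)^s=|J|^s$, where $r=a$ or $r=b$. Otherwise $J=[a-ax,\,1-b+by]$ for some $x,y\in[0,1]$, so $|J|=ax+g_u+by$. By (a), (c), Equation (\ref{h}) and Lemma \ref{concave},
\begin{equation*}
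\mu_{k+1}(J)=a^s\mu_k([1-x,1])+b^s\nu_k([0,y])\leq a^sx^s+(1-a^s)y^s\leq|J|^s.
\end{equation*}

(b) If $J$ does not meet both $[0,c]$ and $[1-d,1]$, there is again at most one non-zero term, and it is at most $|J|^s$. Otherwise $J=[c-cx,\,1-d+dy]$ for some $x,y\in[0,1]$, so $|J|=cx+g_v+dy$. By (a), (b), the inequality $d^s\leq 1-c^s$ and Lemma \ref{concave},
\begin{equation*}
\nu_{k+1}(J)=c^s\nu_k([1-x,1])+d^s\mu_k([0,y])\leq c^sx^s+(1-c^s)y^s\leq|J|^s.
\end{equation*}

(c) Let $0\in J$. If $J$ misses $[1-d,1]$, then $\nu_{k+1}(J)=c^s\nu_k([0,1]\cap c^{-1}J)\leq h|J|^s$ by (c). Otherwise $J$ has the form in part (b) with $x=1$. By (a), Equation (\ref{h}) and Lemma \ref{concave},
\begin{equation*}
\nu_{k+1}(J)\leq c^sh+d^sy^s=h\bigl(c^s+(1-c^s)y^s\bigr)\leq h|J|^s. \qedhere
\end{equation*}
\end{proof}

\begin{thm}\label{measure}
For the $2$-vertex IFS \textup{(\ref{maps})}, if $b\leq 1-a^s\leq b^s$ then
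\begin{equation*}
\cH^s(F_u)=1 \quad\textrm{and}\quad \cH^s(F_v)=\frac{1-a^s}{b^s}.
\end{equation*}
\end{thm}

\begin{proof}
Let $\{U_i\}$ be a countable cover of $F_u$ by open intervals. By compactness it covers $F_u^k$ for some $k$, so Lemma \ref{density}(a) gives $1\leq\sum_i\mu_k(U_i)\leq\sum_i|U_i|^s$. Such covers suffice to define Hausdorff measure on the line, so $\cH^s(F_u)\geq 1$.

Iterating the second equation of (\ref{invariance}) gives the disjoint union
\begin{equation}\label{return}
F_v=\{0\}\cup\bigcup_{m=0}^\infty c^mS_{e_4}(F_u).
\end{equation}
By the first equation of (\ref{invariance}), $F_u$ therefore consists of one point together with similar copies of $F_u$ with ratios $a$ and $bc^md$, $m\geq0$. The $s$th powers of these ratios sum to $a^s+b^sh=1$. Applying this decomposition $n$ times covers all but countably many points of $F_u$ by sets $A_i$ with $|A_i|\leq\max\{a,bd\}^n$ and $\sum_i|A_i|^s=1$. Letting $n\to\infty$ gives $\cH^s(F_u)\leq 1$.

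Finally, by Equation (\ref{return}), $\cH^s(F_v)=\sum_{m=0}^\infty(c^md)^s=h$.
\end{proof}

This is Theorem 4.6 of \cite{BF}. There the convex hulls $I_u$, $I_v$ of the attractors have lengths $a+g_u+b$ and $c+g_v+d$, not necessarily equal to $1$, and the hypotheses are
\begin{equation*}
\textup{(1)}\ \ |I_u|=|I_v|, \qquad \textup{(2)}\ \ h\leq 1, \qquad \textup{(3)}\ \ \frac{(a+g_u)(|I_u|^s-a^s)}{ba^s}\geq 1.
\end{equation*}
Given (1), we may translate each attractor and divide all lengths by $|I_u|$, so that $I_u=I_v=[0,1]$. This divides both measures by $|I_u|^s$ and does not affect the similarity ratios, (2) or (3). Condition (2) is then the right-hand inequality of (\ref{condition}). Condition (3) becomes $(1-b)(1-a^s)\geq ba^s$, which on cancelling $ba^s$ is the left-hand inequality.

\section{Attractors that no standard IFS generates}\label{four}

We now drop the assumption (\ref{condition}). On a logarithmic scale the gap $(c,1-d)$ of $F_v$ recurs periodically, and this restricts the geometric progressions that $F_v$ can contain.

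\begin{lem}\label{progression}
Let $\lambda>0$ and $0<t<1$. If $\lambda t^n\in F_v$ for all $n\geq 0$, then $\log_c t$ is rational.
\end{lem}

\begin{proof}
The set $F_v$ misses $(c,1-d)$ and satisfies $F_v\cap[0,c]=cF_v$, so by induction it misses $(c^{m+1},c^m(1-d))$ for every $m\geq 0$. Hence, for non-zero $x\in F_v$, the fractional part of $\log_c x$ never lies in $(\log_c(1-d),1)$, which is a non-empty open subinterval of $[0,1]$. Since $\log_c(\lambda t^n)=\log_c\lambda+n\log_c t$, Theorem \ref{Kronecker} shows that $\log_c t$ is rational.
\end{proof}

\begin{thm}\label{main}
For the $2$-vertex IFS \textup{(\ref{maps})}, suppose that $\log_c a$ and $\log_c(bd)$ are irrational. Then no standard IFS on $\mathbb{R}$ has $F_u$ as its attractor, even if overlaps and reflections are allowed.
\end{thm}

\begin{proof}
The set $F_u$ contains $0$ and $1$, and is mapped into itself by $S_{e_1}(x)=ax$ and by $S_{e_2}\circ S_{e_4}(x)=1-bd(1-x)$. So
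\begin{equation}\label{ends}
a^n\in F_u \quad\textrm{and}\quad 1-(bd)^n\in F_u \quad\textrm{for all } n\geq 0.
\end{equation}

Suppose that $F_u=\bigcup_{i=1}^N T_i(F_u)$ for contracting similarities $T_i$. Iterating this equation, we find a similarity $T$, of ratio less than $g_u$, such that $T(F_u)$ is a subset of $F_u$ containing the point $1-b=S_{e_2}(0)$. This subset is too small to reach across the gap $(a,1-b)$, so it lies in $S_{e_2}(F_v)$.

Thus $S_{e_2}^{-1}(T(F_u))$ is a similar copy of $F_u$ which lies in $F_v$ and has least point $0$. For some $\lambda>0$ it equals $\lambda F_u$, if $T$ preserves orientation, or $\lambda(1-F_u)$, if $T$ reflects. By (\ref{ends}), $F_v$ contains either all the points $\lambda a^n$ or all the points $\lambda(bd)^n$. Both alternatives contradict Lemma \ref{progression}.
\end{proof}

The next corollary contains Theorems 7.4 and 7.5 of \cite{BF}, in which conditions (1), (2) and (3) are assumed throughout and only $F_u$ is considered.

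\begin{cor}\label{BFthm}
For the $2$-vertex IFS \textup{(\ref{maps})}, suppose that either

\textup{(a)} $g_u,g_v,a,b,c,d$ are multiplicatively rationally independent, or

\textup{(b)} $b=d$ and $g_u,g_v,a,b,c$ are multiplicatively rationally independent.

\noindent Then neither $F_u$ nor $F_v$ is the attractor of a standard IFS on $\mathbb{R}$, with or without separation conditions. If conditions \textup{(1)}, \textup{(2)} and \textup{(3)} also hold, then $\cH^s(F_u)=1$ and $\cH^s(F_v)=(1-a^s)/b^s$.
\end{cor}

\begin{proof}
If $\log_c a$ or $\log_c(bd)$ were rational, we would have $a^nc^{-m}=1$ or $b^nd^nc^{-m}=1$ for some positive integers $m$ and $n$. Each of (a) and (b) excludes this, so Theorem \ref{main} applies to $F_u$. It applies to $F_v$ too, since (a) and (b) are unchanged when the two vertices are interchanged. The last statement is Theorem \ref{measure}.
\end{proof}

We end with two examples. The one that concludes \cite{BF} has $a=\frac14$, $b=d=\frac13$ and $c=\frac17$. To see that $F_u$ is not a standard IFS attractor it is now enough to note that $7^m$ is never equal to $4^n$ or $9^n$ for positive integers $m$ and $n$.

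For an example whose parameters are not multiplicatively rationally independent, take $a=\frac14$, $b=c=\frac49$ and $d=\frac1{16}$. Here $bd=\frac1{36}$ and $s=\frac12$, and (\ref{condition}) reads $\frac49\leq\frac12\leq\frac23$. So $\cH^{1/2}(F_u)=1$ and $\cH^{1/2}(F_v)=\frac34$ by Theorem \ref{measure}. For $m\geq1$ the number $(9/4)^m$ is not an integer, so it is not equal to $4^n$ or $36^n$, and by Theorem \ref{main} no standard IFS generates $F_u$.

\end{document}
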